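\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{disc}[theorem]{Discussion}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{expl}[theorem]{Example}
\newtheorem{qst}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\xc}{\mathbf{c}}
\newcommand{\xm}{\mathbf{m}}
\newcommand{\xq}{\mathbf{q}}
\newcommand{\xr}{\mathbf{r}}
\newcommand{\xs}{\mathbf{s}}
\newcommand{\xt}{\mathbf{t}}
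\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\db}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title{Shearing in simple theories of finite rank with trivial forking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah characterized the shearing of the random graph and separated it from that of the generic clique-free hypergraphs $T_{n,k}$. We characterize the shearing of every simple theory of finite rank with trivial forking. For an unstable such theory it depends on one number, the dimension in which amalgamation of models first fails, and the relevant condition on contexts is a Helly property. In particular, some context makes $T_{n,k}$ superstable and $T_{n',k'}$ unsuperstable exactly when $k>k'$. Every theory with quantifier elimination in a finite relational language has the same shearing as exactly one of pure equality, the random graph, and the theories $T_{k+1,k}$ for $k\geq 1$.
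\end{abstract}

\maketitle

Shearing, introduced by Malliaris and Shelah in \cite{MS1}, is a version of dividing in which the parameters are indexed by a structure from a Ramsey class. Each choice of index data, called a context $\xc$, gives a notion of $\xc$-superstable theory. In \cite{MS2} they showed that the theory $\trg$ of the random graph is $\xc$-unsuperstable exactly when $\xc$ has a property called $\odot$. For each $n>k\geq2$ they then found a context in which $\trg$ is superstable while $T_{n,k}$, the theory of the generic $(k+1)$-uniform hypergraph without cliques of size $n+1$, is not. This left open which contexts make $T_{n,k}$ unsuperstable, whether the $T_{n,k}$ can be separated from each other, and which other theories can be separated from $\trg$. The last question is the first problem of \cite[\S6]{MS2}.

We answer these questions for all simple theories of finite rank with trivial forking. Let $k(T)\in\{2,3,\dots,\infty\}$ be the supremum of those $k$ for which $T$ has $m$-amalgamation of models for all $m\leq k+1$. We define properties $\odot_k$ of contexts, with $\odot_\infty=\odot$. The main result, Theorem \ref{t:main}, says that an unstable $T$ in this class is $\xc$-unsuperstable if and only if $\xc$ has $\odot_{k(T)}$. So shearing arranges the whole class in a single strictly increasing chain
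\[ T_{=}\;<\;\trg\;<\;\cdots\;<\;T_{5,4}\;<\;T_{4,3}\;<\;T_{3,2}, \]
and $T_{n,k}$ has the same shearing as $T_{k+1,k}$. Triviality cannot be dropped, even in rank one (Example \ref{e:vector}). We do not settle the problem from \cite{MS2} for arbitrary theories.

Related work concerns other orders on theories. The $T_{n,k}$ give infinitely many classes in Keisler's order \cite{MS3} and, consistently, in $\leq_{SP}$ \cite{SU}. Ulrich showed that the patterns attached to $T_{n,k}$ do not depend on $n$ \cite{U1}, and derived amalgamation of types from amalgamation of models by copying one system of models over the faces of a complex \cite[Theorem 3.11]{U2}. We use the same device. Here the complex comes from an arbitrary context and may have any dimension, so we have to amalgamate knowing only the size of its minimal non-faces. The doubling of vertices in \S3 is modelled on Cauchy--Schwarz arguments for hypergraphs, as in \cite{Gow}. Fixed points are used to make choices canonical, as in \cite{BPT}.

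\section{Preliminaries}

\begin{conv}
Theories are complete and have infinite models. Contexts $\xc=(I,\mk)$ are as in \cite[\S2]{MS1} and are countable. Thus $\mk$ is a Ramsey class of linearly ordered structures and $I\in\mk$ is countably infinite. We fix $J\supseteq I$ in $\mk$ which is $\aleph_0$-saturated, meaning universal and homogeneous for quantifier-free types of finite tuples. Any two such $J$ are back-and-forth equivalent over finite subsets of $I$, and the choice does not matter.
\end{conv}

\begin{defn}
Let $I_0\subseteq I_1\subseteq I$ be finite and let $\bar t$ list $I_1$. Write $Y=Y(I_0,I_1)$ for the set of tuples from $J$ with the quantifier-free type of $\bar t$ over $I_0$. The \emph{type} of a finite sequence from $Y$ is its quantifier-free type over $I_0$. A relation on $Y$ is \emph{invariant} if it depends only on types. A \emph{block} is a class of an invariant equivalence relation. A family $(\bar b_y:y\in Y)$ in a model of $T$ is \emph{indiscernible over $A$} if $\tp(\bar b_{y_1}\dots\bar b_{y_n}/A)$ depends only on the type of $(y_1,\dots,y_n)$.
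\end{defn}

\begin{defn}[{\cite[Definitions 5.2, 6.2]{MS1}}]\label{d:shear}
A formula $\varphi(\bar x,\bar c)$ \emph{$(I_0,I_1)$-shears over $A$} if there is a family $(\bar b_y:y\in Y)$, indiscernible over $A$, such that $\bar b_{\bar t}=\bar c$ and $\{\varphi(\bar x,\bar b_y):y\in Y\}$ is inconsistent.

The theory $T$ is \emph{$\xc$-unsuperstable} if there are increasing nonempty finite sets $I_n$ with union $I$, increasing nonempty parameter sets $B_n$, and a partial type $p(\bar x)$ over $\bigcup_nB_n$ with $\bar x$ finite, such that for every $n$ some formula of $p\rstr B_{n+1}$ $(I_n,I_{n+1})$-shears over $B_n$. Otherwise $T$ is \emph{$\xc$-superstable}. Two theories have the \emph{same shearing} if they are $\xc$-superstable for the same contexts.
\end{defn}

\begin{defn}\label{d:circ}
Let $Y=Y(I_0,I_1)$ and $2\leq k\leq\infty$.
\begin{enumerate}
\item $Y$ is \emph{twisted} if it has invariant equivalence relations $E_1,E_2$ and an invariant binary relation $F$ which defines a nonempty partial injection from $Y/E_1$ to $Y/E_2$, with $F(y,y)$ false for all $y$.
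\item $Y$ is \emph{$k$-Helly} if every finite family of blocks, any $k$ or fewer of which have a common point, has a common point. This is automatic for $k=\infty$.
\item $\xc$ has property $\odot_k$ if for every finite $I_0\subseteq I$ there is a finite $I_1$ with $I_0\subseteq I_1\subseteq I$ such that $Y(I_0,I_1)$ is twisted or is not $k$-Helly.
\end{enumerate}
So $\odot_\infty$ is the property $\odot$ of \cite{MS2}, and $\odot\Rightarrow\cdots\Rightarrow\odot_3\Rightarrow\odot_2$.
\end{defn}

\begin{obs}\label{o:mono}
Let $I_0\subseteq I_0'\subseteq I_1$. If $Y'=Y(I'_0,I_1)$ is twisted, or is not $k$-Helly, the same is true of $Y=Y(I_0,I_1)$.

Indeed, extend each invariant binary relation $R$ on $Y'$ to the set of pairs in $Y$ having the type, over $I_0$, of a pair in $R$. Related tuples agree in the coordinates which list $I_0'$, and by homogeneity any finitely many tuples agreeing there can be moved into $Y'$. So equivalence relations and partial injections extend to such, no pairs $(y,y)$ are added to $F$, and blocks of $Y'$ are blocks of $Y$.
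\end{obs}

\begin{fact}\label{f:ms}
\begin{enumerate}
\item[(a)] A theory which is not simple is $\xc$-unsuperstable for every $\xc$ \cite[\S9]{MS1}.
\item[(b)] If $\xc$ has $\odot$, every theory with the independence property is $\xc$-unsuperstable. The context consisting of $\mathbb Q$ and the class of linear orders has $\odot$ \cite[\S3]{MS2}.
\end{enumerate}
\end{fact}

We use the Ramsey property in the following standard forms. A topological group is \emph{extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. Our groups will permute variables and parameters with open stabilizers, so they will act continuously on type spaces.

\begin{claim}\label{c:ramsey}
Let $Y=Y(I_0,I_1)$.
\begin{enumerate}
\item[(a)] For finite $Y_1\subseteq Y$ and $n,r<\omega$ there is a finite $Y_2\subseteq Y$ such that every $r$-colouring of $Y_2^n$ depends only on types on some copy of $Y_1$ in $Y_2$.
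\item[(b)] Given a set $B$ and a family $(\bar b_y:y\in Y)$ of tuples of a fixed, possibly infinite, length, there is a family $(\bar b'_y:y\in Y)$ indiscernible over $B$ with the following property. If a formula over $B$ holds of $\bar b_{y_1}\dots\bar b_{y_n}$ for all $(y_1,\dots,y_n)$ of a given type, then it holds of $\bar b'_{y_1}\dots\bar b'_{y_n}$ for these indices.
\item[(c)] Given countably many invariant relations, each countable subset of $Y$ lies in a countable $Y_0$ which is an elementary substructure of $Y$ for these relations, and whose group $G$ of type-preserving permutations is extremely amenable and transitive on the tuples of each type.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Apply the Ramsey property \cite[Definition 2.9]{MS1} to $J$ expanded by a finite colouring of tuples. Every finite tuple has a copy on which colours depend only on quantifier-free types, since otherwise the failure would pass to an indiscernible skeleton. By compactness, one finite $C\subseteq J$ contains such a copy of $Y_1$ for all $r$-colourings of tuples of the relevant length. Let $\bar s$ list $I_0$. For each copy $\bar s'$ of $\bar s$ in $C$, choose $h_{\bar s'}:C\to J$ preserving quantifier-free types and sending $\bar s'$ to $\bar s$. Let $Y_2$ consist of the members of $Y$ lying in the ranges of these maps. Given a colouring of $Y_2^n$, pull it back by $h_{\bar s'}$ to the tuples with $\bar s'$ in the places of $\bar s$. Find a copy of $Y_1$ in $C$ as above and push it forward.

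(b) follows from (a) by compactness.

(c) Close the given set under witnesses for elementarity, homogeneity and (a). The lexicographic order is invariant. So $Y_0$, with a predicate for each type it realizes, is a countable ordered homogeneous structure with Ramsey age. The automorphism group of such a structure is extremely amenable \cite{KPT}.
\end{proof}

\section{Background}

We work in $\mon=\mon^{\mathrm{eq}}$, so models and algebraic closures include imaginaries. Nonforking independence is written $\ind$.

\begin{defn}
For brevity, call $T$ \emph{trivial} if it is simple, every finite tuple has finite $\SU$-rank, and any three tuples which are pairwise independent over a set are independent over it.
\end{defn}

It suffices to check this for real tuples. So $\trg$ is trivial, and so is $T_{n,k}$ for $n>k\geq2$, where forking comes only from equality \cite{Hr}. \emph{Until the end of \S4, $T$ is trivial.}

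\begin{fact}\label{f:simple}
The independence theorem holds in $T$ over algebraically closed sets \cite{KP,BPW}. Also $T$ is one-based: $X$ and $X'$ are always independent over $\acl(X)\cap\acl(X')$ $($\cite{Goo} in the stable case, \cite{HKP,Wa} in general$)$.
\end{fact}

Call $e\notin\acl(\emptyset)$ \emph{irreducible} if, whenever $e\in\acl(cc')$ with $c,c'\in\acl(e)$, we have $e\in\acl(c)$ or $e\in\acl(c')$. Let $[X]$ be the set of irreducible elements of $\acl(X)$.

\begin{claim}\label{c:irr}
\begin{enumerate}
\item[(a)] $X\subseteq\acl([X])$ and $[X\cup X']=[X]\cup[X']$.
\item[(b)] $X\ind_ZX'$ if and only if $[X]\cap[X']\subseteq[Z]$.
\item[(c)] If $X$ is finite, $[X]$ is finite up to interalgebraicity.
\end{enumerate}
\end{claim}

\begin{proof}
If $c\in\acl(e)$ and $e\notin\acl(c)$, then $\SU(c)<\SU(e)$. So $X\subseteq\acl([X])$ by induction on rank. Let $e\in[XX']$, and put $C=\acl(e)\cap\acl(X)$, $C'=\acl(e)\cap\acl(X')$ and $E=\acl(X)\cap\acl(X')$. By one-basedness, $e\ind_{CC'}E$, and $e,X,X'$ are pairwise independent over $CC'E$. By triviality $e\ind_{CC'}XX'$. Thus $e\in\acl(CC')$, and so $e\in C\cup C'$. This proves (a).

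Part (b) follows from (a) and one-basedness. For (c), list finitely many pairwise non-interalgebraic members of $[X]$ by nondecreasing rank. By (a), none is algebraic over its predecessors, so there are at most $\SU(X)$ of them.
\end{proof}

\begin{ntn}
A \emph{complex} is a nonempty family $K$ of finite sets, its \emph{faces}, closed under subsets. Its vertex set is $V=\bigcup K$. A \emph{missing face} is a minimal finite subset of $V$ not in $K$, and $K$ is \emph{flag} if all its missing faces have size two. We write $\Delta_S$ and $\partial S$ for the complexes of all subsets and all proper subsets of a finite set $S$. For complexes on disjoint vertex sets, $K*L=\{u\cup v:u\in K,v\in L\}$. We often write $z$ for $\{z\}$, and $uz$ for $u\cup\{z\}$.
\end{ntn}

\begin{defn}
A \emph{system} on $K$ is a family $\xm=(M_u:u\in K)$ of models of $T$ such that $M_u\preceq M_v$ for $u\subseteq v$, and $M_u\cap M_v=M_{u\cap v}$ for all $u,v$. A \emph{cube on $S$} is a system on $\Delta_S$; the models of a cube $\xq$ are written $q_u$. Put $D_W=\bigcup\{M_u:u\in K,\ u\subseteq W\}$ and $D=D_V$. The \emph{support} of $d\in D$ is the least $u$ with $d\in M_u$. A \emph{realization} of $\xm$ is an injection $f:D\to\mon$ which is elementary on each $M_u$.

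We say $T$ has \emph{$m$-amalgamation} if every system on $\partial S$ with $|S|=m$ has a realization. Let
\[ k(T)=\sup\{k: T\text{ has $m$-amalgamation for all }m\leq k+1\}. \]
\end{defn}

By Claim \ref{c:irr}, the image of a realization is an independent system of models in the usual sense. The same claim shows that the support of $d$ is the union of the supports of the members of $[d]$, and that it is enough to check injectivity of $f$ on irreducibles. We have $k(T)\geq2$: the independence theorem places the three vertex models of a triangle correctly, and the edge models can then be added independently.

\begin{obs}\label{o:basic}
We use the following operations freely. When systems agreeing on an overlap are combined, they are taken to be otherwise disjoint.
\begin{enumerate}
\item \emph{Gluing.} Realizations on two subcomplexes which agree on the intersection combine to a realization on the union, after the second is moved to be independent from the first over the common part.
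\item \emph{Base change.} A system on $\Delta_Z*L$ has the same realizations as the system $(M_{Z\cup u}:u\in L)$ on $L$.
\item \emph{Pullback.} Let $\pi:K\to L$ be a vertex map sending each face injectively to a face. A system on $L$ pulls back to $K$: an element with support $w$ gets one copy, with support $u$, for each $u\in K$ with $\pi(u)=w$.
\item \emph{Doubling.} For finite $S\subseteq V$, replace each $a\in S$ by two vertices $a_0,a_1$, and take as faces the sets projecting injectively to faces of $K$. The pullback of $\xm$ is written $\xm\db S$. By repeated gluing, it has a realization if $\xm$ does.
\end{enumerate}
\end{obs}

\begin{claim}[Completion]\label{c:complete}
Let $(X_u:u\in K)$ be an increasing family of subsets of $\mon$, with union $X$, such that $[X_u]\cap[X_v]=[X_{u\cap v}]$ for all $u,v$.
\begin{enumerate}
\item[(a)] There is a system of models $M_u\preceq\mon$ with $X_u\subseteq M_u$ and $M_u\cap[X]=[X_u]$, and with $M_u=X_u$ whenever all $X_v$ for $v\subseteq u$ are models.
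\item[(b)] Suppose an extremely amenable group $G$ acts with open stabilizers on $K$, and on $X$ by elementary maps. Suppose $gX_u=X_{gu}$, the stabilizer of $u$ fixes $X_u$ pointwise, and the orbits of faces are the fibres of a surjection $\pi:K\to L$ as in \textup{\ref{o:basic}(3)}. Then the system in \textup{(a)} can be chosen to be the pullback of a system on $L$, with $d$ and $gd$ copies of the same element for all $d\in X$ and $g\in G$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is the case of trivial $G$. We treat the orbits of faces in order of size, extending the action as we go. Let $X'$ be the set constructed before we reach the orbit of $u$, and put $Z_w=X_w\cup\bigcup_{v\subsetneq w}M_v$ for $w\in Gu$. If $Z_u$ is a model, let $M_w=Z_w$.

Otherwise choose an enumerated model $\bar m\supseteq Z_u$. The stabilizer of $u$ fixes $Z_u$ pointwise, so the types $p_{gu}=g(\tp(\bar m/Z_u))$ are well defined. Consider the types over $X'$ of families $(\bar m_w:w\in Gu)$ such that $\bar m_w$ realizes $p_w$, and the irreducible entries of $\bar m_w$ outside $[Z_w]$ lie outside $\acl(X')$ and are distinct for distinct $w$. These types form a closed $G$-invariant set. It is nonempty, as we may realize the $p_w$ independently one after another. Realize a fixed point, let $\bar m_w$ enumerate $M_w$, and put $g\bar m_w=\bar m_{gw}$.

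At the end, $[M_u]$ is the disjoint union of $[X_u]$ and the sets of irreducibles added at the faces $v\subseteq u$. This gives (a). Two conjugate elements of one $M_u$ have the same support, and so are equal. Hence the quotient by $G$ is a system on $L$ whose pullback is $(M_u)$.
\end{proof}

\begin{obs}\label{o:three}
A realized system extends to a realized system on all finite subsets of $V$: take $X_u=D_u$. Consequently, if $A,B,C$ are disjoint subsets of a finite set $V$, then cubes on $V\setminus A$, $V\setminus B$ and $V\setminus C$ which agree on overlaps extend to a cube on $V$. To realize their union, treat $A,B,C$ as three vertices, put the other vertices in the base, and use $3$-amalgamation.
\end{obs}

\section{Interlude on amalgamation}

This section supplies the amalgamation needed in \S4: a system on a finite complex has a realization if its missing faces have size at most $k(T)+1$. We begin with flag complexes. There the induction also needs a uniqueness statement.

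\begin{defn}
Let $A,B$ be disjoint, possibly empty, sets of vertices such that no face meets both. Two realizations $f,f'$ of a system \emph{differ by a flip at $(A,B)$} if there are automorphisms $\sigma,\tau$ of $\mon$ such that
\[ f'=\sigma f\text{ on }D_{V\setminus A},\qquad f'=\tau f\text{ on }D_{V\setminus B},\qquad \sigma=\tau\text{ on }\acl(f(D_{V\setminus(A\cup B)})). \]
They are \emph{equivalent} if they are connected by finitely many flips. A system is \emph{rigid} if all its realizations are equivalent.
\end{defn}

Composing with an automorphism is a flip, and a flip restricts to a flip on any subcomplex. Flips can also be extended.

\begin{claim}\label{c:extend}
Let $F$ realize $\xm$, let $W\subseteq V$, and let $f$ be a realization of $\xm\rstr W$ which differs from $F\rstr D_W$ by a flip at $(A,B)$. Then $f$ extends to a realization of $\xm$ which differs from $F$ by a flip at $(A,B)$.
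\end{claim}

\begin{proof}
We may take $F$ to be the inclusion. Put $P=D_{W\setminus A}$, $Q=D_{W\setminus B}$ and $Z=P\cap Q$. Define $P^+,Q^+,Z^+$ in the same way with $V$ in place of $W$, so that $D=P^+\cup Q^+$. Let $\sigma,\tau$ witness the flip and let $N=\acl(Z^+)$.

By Claim \ref{c:irr}, $N\ind_ZD_W$ and $fP\ind_{fZ}fQ$. The tuples $\sigma N$ and $\tau N$ have the same type over $\acl(fZ)$. By the independence theorem we may change $\sigma,\tau$, keeping $\sigma\rstr P$ and $\tau\rstr Q$, so that they agree on $N$ and $N'=\sigma N$ is independent from $fD_W$ over $fZ$. Then $fP\ind_{N'}fQ$.

Now change $\sigma$ off $N\cup P$ so that $\sigma P^+\ind_{N'\cup fP}fQ$. Then change $\tau$ off $N\cup Q$ so that $\tau Q^+\ind_{N'\cup fQ}\sigma P^+$. By transitivity $\sigma P^+\ind_{N'}\tau Q^+$. So $\sigma\rstr P^+\cup\tau\rstr Q^+$ is injective on irreducibles, and is the required realization.
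\end{proof}

Suppose a system on $N\cup\{a,a'\}$ restricts to two copies of the same system on $N\cup\{a\}$ and $N\cup\{a'\}$. Call $a,a'$ \emph{twins} in a realization $h$ if the two restrictions of $h$ differ by an automorphism fixing $\acl(h(D_N))$ pointwise.

\begin{claim}\label{c:twins}
Let $\xq$ be a cube on $S\cup\{a\}$. There are a cube $\xs$ on $S\cup\{a,a'\}$, restricting to $\xq$ on both $S\cup\{a\}$ and $S\cup\{a'\}$, and a realization of $\xs\db S$ in which $a,a'$ are twins.
\end{claim}

\begin{proof}
Glue $\kappa$ copies of $\xq$ along $S$, and extend the result to all finite sets of vertices. Double $S$ and take a realization $h$. Let $N$ be the set of doubled vertices. The size of $\acl(h(D_N))$ does not depend on $\kappa$. So for large $\kappa$, two of the copies of $\xq\db S$ have the same type over this set. Restrict to those two.
\end{proof}

\begin{claim}\label{c:oct}
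If $\xq$ is a cube on $S$, then $\xq\db S$ is rigid.
\end{claim}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being clear. By base change, the inductive hypothesis says that $\xr\db{S'}$ is rigid for every cube $\xr$ and every set $S'$ of fewer than $|S|$ of its vertices.

Fix a realization $f$ of $\xq\db S$. Call a cube $\xr$ on $S\cup\{z\}$ extending $\xq$ \emph{admissible} if $f$ extends to a realization of $\xr\db S$. By Claim \ref{c:extend}, this is unaffected when $f$ is replaced by an equivalent realization.

\smallskip\noindent\emph{Step 1: Let $b\in S$ and $S'=S\setminus\{b\}$. If $\xr$ is admissible, and $\xr'$ extends $\xq$ and agrees with $\xr$ on $S'\cup\{z\}$, then $\xr'$ is admissible.}

Apply Claim \ref{c:twins} to $\xr\rstr(S'\cup\{z\})$. We get a cube $\xs$ on $S'\cup\{z,z'\}$ and a realization $h$ of $\xs\db{S'}$ in which $z,z'$ are twins. By Observation \ref{o:three}, some cube $\xt$ on $S\cup\{z,z'\}$ extends $\xs$, $\xr$ and $\xr'$, where $z$ is renamed $z'$ in $\xr'$. The system $\xt\db{S'}$ has a realization and $\xs\db{S'}$ is rigid. So by Claim \ref{c:extend}, $h$ extends to $\xt\db{S'}$. Restricting, we get realizations $g$ of $\xr\db{S'}$ and $g'$ of $\xr'\db{S'}$. On the faces not containing both $z$ and $b$, they differ by a flip at $(z,b)$.

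Now let $F\supseteq f$ realize $\xr\db S$. Its vertex set is $N\cup\{b_0,b_1,z\}$, where $N$ comes from $S'$. By rigidity of $\xr\db{S'}$ and Claim \ref{c:extend}, we may assume that $F$ is $g$ on $N\cup\{b_0,z\}$. Delete the faces containing both $z$ and $b_0$. Extend the flip from $g$ to $g'$ to the remaining system, and then glue in $g'$. The faces containing $b_0$ now carry copies of $\xr'$, the other faces carry the same models as before, and $f$ has been replaced by an equivalent realization. Doing the same for $b_1$ finishes the step.

\smallskip\noindent\emph{Step 2: Every $\xr$ extending $\xq$ is admissible.}

Place $\xr$ in $\mon$. Choose a model $P\supseteq r_z$ which is isomorphic over $q_\emptyset$ to an ultrapower $q_\emptyset^{\mU}$ and is independent from $r_{Sz}$ over $r_z$. Complete the family $X_u=q_u$, $X_{uz}=r_{uz}\cup P$ for $u\subseteq S$. This enlarges $\xr$ without changing supports, so we may assume $r_z=q_\emptyset^{\mU}$.

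Let $\xr^0$ extend $\xq$ by $r^0_{uz}=q_u^{\mU}$. The ultrapower of $f$ shows that $\xr^0$ is admissible. Write $S=\{1,\dots,j\}$. By Observation \ref{o:three}, choose successively cubes $\xr^i$ which agree with $\xq$ on $S$, with $\xr^{i-1}$ off the vertex $i$, and with $\xr$ on $\{z,1,\dots,i\}$. By Step 1 they are all admissible, and $\xr^j=\xr$.

\smallskip\noindent\emph{Step 3: Rigidity.}

Fix $a\in S$ and let $S'=S\setminus\{a\}$. Claim \ref{c:twins} gives $\xs$ on $S\cup\{z\}$ and a realization $h$ of $\xs\db{S'}$ in which $a,z$ are twins. These do not depend on $f$. By Step 2, $f$ extends to a realization $F$ of $\xs\db S$, with vertex set $N\cup\{a_0,a_1,z\}$. As before we may assume that $F$ is $h$ on $N\cup\{a_0,z\}$.

Let $f^*$ be the realization of $\xq\db S$ read off from $F$ with $z$ in place of $a_0$. Then $f$ and $f^*$ differ by a flip at $(a_0,a_1)$. Also the restriction of $F$ to $N\cup\{a_1,z\}$ is equivalent to $h$. Hence $f^*$, and so $f$, is equivalent to the realization of $\xq\db S$ read off from $h$ with $z,a$ in place of $a_0,a_1$.
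\end{proof}

\begin{claim}\label{c:flag}
Every system on a finite flag complex is rigid. Every system on a flag complex has a realization.
\end{claim}

\begin{proof}
Let $\xm$ be any system, $a$ a vertex, and $N$ its set of neighbours. We first show:
\begin{equation}\tag{$*$}
\text{if $\xm\rstr(V\setminus a)$ and $(\xm\rstr Na)\db a$ are rigid, then so is $\xm$.}
\end{equation}
Let $f_0,f_1$ realize $\xm$. By Claim \ref{c:extend} we may assume they agree off $a$. Glue them to a realization $F$ of $\xm\db a$. The system $(\xm\rstr Na)\db a$ has a realization in which $a_0,a_1$ are twins, obtained from two independent conjugates over $\acl(D_N)$. By rigidity and Claim \ref{c:extend}, we may assume that $F$ extends it. This replaces $f_0,f_1$ by equivalent realizations, which now differ by a flip at $(a,V\setminus Na)$. This proves $(*)$.

Next we show, by induction on the number of vertices of a finite flag complex $L$, that $\xm\db S$ is rigid for every finite $S$ and every system $\xm$ on $\Delta_S*L$. If $L$ has no vertices, this is Claim \ref{c:oct}. Otherwise apply $(*)$ to $\xm\db S$ at a vertex $a$ of $L$. Let $L'$ be the restriction of $L$ to the neighbours of $a$. As $L$ is flag, the second system in $(*)$ is obtained by doubling $Sa$ in a system on $\Delta_{Sa}*L'$. So both systems in $(*)$ are rigid by induction. The case $S=\emptyset$ is the first assertion.

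For existence we may assume by compactness that $V$ is finite, and use induction on $|V|$. The system $\xm\rstr(V\setminus a)$ has a realization, and by base change so does $\xm\rstr Na$. Since $\xm\rstr N$ is rigid, Claim \ref{c:extend} lets us make them agree on $N$. Then glue.
\end{proof}

\begin{claim}\label{c:fill}
Let $\rho$ be a missing face of a finite complex $K$, with $|\rho|\leq k(T)+1$. Let $K^+$ be the complex on the same vertices whose missing faces are those of $K$ other than $\rho$. Then every system on $K$ extends to a system on $K^+$.
\end{claim}

\begin{proof}
Let $L=\{w\subseteq V\setminus\rho:w\cup\rho\in K^+\}$. Then $K^+=K\cup(\Delta_\rho*L)$ and $K\cap(\Delta_\rho*L)=\partial\rho*L$. So it suffices to extend a system from $\partial\rho*L$ to $\Delta_\rho*L$.

Order the vertices of $L$. Consider the finite linearly ordered graphs equipped with a colouring $\pi$ by vertices of $L$ which maps each clique injectively to a face of $L$. By the Ne\v set\v ril--R\"odl theorem \cite{NR} they form a Ramsey class. So the automorphism group $G$ of their Fra\"\i ss\'e limit is extremely amenable \cite{KPT}. Let $L^*$ be the complex of cliques in the limit on which $\pi$ is increasing. It is flag, and its $G$-orbits of faces are the fibres of $\pi:L^*\to L$.

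Pull our system back to $\partial\rho*L^*$. We claim the pullback has a realization. If $|\rho|=2$, this is Claim \ref{c:flag}. If $|\rho|>2$, we may assume the present claim for missing faces of size two. For any finite set $W$ of vertices of $L^*$, use it repeatedly to extend the system from $\partial\rho*(L^*\rstr W)$ to $\partial\rho*\Delta_W$. The result has a realization by base change and $|\rho|$-amalgamation. Now apply compactness.

The types of realizations of the pullback thus form a nonempty compact space on which $G$ acts. A fixed point gives a realization on which $G$ acts by elementary maps. Apply Claim \ref{c:complete}(b) to $X_u=D_u$ for $u\in\Delta_\rho*L^*$. It yields a system on $\Delta_\rho*L$ extending the given one.
\end{proof}

\begin{concl}\label{c:amalg}
If all missing faces of a finite complex have size at most $k(T)+1$, then every system on it has a realization.
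\end{concl}

\begin{proof}
By Claim \ref{c:fill} the system extends to a cube. Embed its top model in $\mon$.
\end{proof}

\section{Analysis of trivial theories}

\begin{disc}
Suppose $Y$ is not twisted. Then the irreducible parts of an indiscernible family span a complex whose maximal faces are coherent copies of one simplex. Realizing a nonforking formula along the family amounts to adding a cone over this complex. The Helly property bounds the size of the missing faces, so Conclusion \ref{c:amalg} applies. In the other direction, a failure of the Helly property provides a hollow simplex, in which we can place a failure of amalgamation.
\end{disc}

\begin{claim}\label{c:upper}
Let $Y=Y(I_0,I_1)$. Suppose that $T$ is stable, or that $Y$ is $k(T)$-Helly and not twisted. Then a formula which does not fork over $A$ does not $(I_0,I_1)$-shear over $A$.
\end{claim}

\begin{proof}
Suppose $(\bar b_y:y\in Y)$ is indiscernible over $A$, and the formulas $\varphi(\bar x,\bar b_y)$ do not fork over $A$ but are jointly inconsistent.

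If $T$ is stable, use Claim \ref{c:ramsey}(b) to make the family indiscernible over $\acl(A)$. A global type which contains one of the formulas and does not fork over $A$ is $\acl(A)$-invariant. So it contains them all, a contradiction.

Now assume the second hypothesis. Choose enumerations $\bar e_y=(e_{y,i})_i$ of $\acl(A\bar b_y)$, without repetition, such that $\tp(\bar e_y\bar b_y/A)$ is constant. By Claim \ref{c:ramsey}(b) we may assume the family $(\bar e_y\bar b_y)$ is indiscernible over $A$. Let $E_i$ be the invariant equivalence relation $e_{y,i}=e_{y',i}$. The relation $e_{y,i}=e_{y',j}$ defines a partial injection from $Y/E_i$ to $Y/E_j$. Since $Y$ is not twisted,
\begin{equation}\label{eq:untwisted}
e_{y,i}=e_{y',j}\quad\text{implies}\quad i=j.
\end{equation}

Choose a finite set $S$ of indices such that the $e_{y,i}$ for $i\in S$ represent the interalgebraicity classes of $[\bar b_y]\setminus[A]$, one for each class. Take $Y_0$ and $G$ from Claim \ref{c:ramsey}(c) for the relations $E_i$, $i\in S$, with $Y_0$ containing a finite set $Y_1$ witnessing the inconsistency. Then $G$ acts by elementary maps on $X=\bigcup_{y\in Y_0}\bar e_y$.

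For $y\in Y_0$ put $u_y=\{e_{y,i}:i\in S\}$. Let $K$ be the complex of subsets of the $u_y$, with vertex set $V$. By \eqref{eq:untwisted}, $\pi(e_{y,i})=i$ defines a map $K\to\Delta_S$, and its fibres are the orbits of faces. Associate to the vertex $e_{y,i}$ the block $y/E_i$. A finite set of vertices is a face exactly when its blocks have a common point in $Y_0$, or equivalently in $Y$. So the missing faces of $K$ have size at most $k(T)$.

For $u\in K$ let
\[ X_u=\{d\in X:\acl(d)\cap V\subseteq u\}. \]
By \eqref{eq:untwisted}, $\bar e_y\cap V=u_y$. Every $d\in X$ is algebraic over $A\cup(\acl(d)\cap V)$. Hence $X_u\subseteq\bar e_y$ whenever $u\subseteq u_y$, with equality for $u=u_y$. By Claim \ref{c:irr}(a) each $X_u$ is algebraically closed, and clearly $X_u\cap X_v=X_{u\cap v}$. If $gu=u\subseteq u_y$, then $X_u\subseteq\bar e_y\cap\bar e_{gy}$, so $g$ fixes $X_u$ pointwise by \eqref{eq:untwisted}.

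Claim \ref{c:complete}(b) now gives a system $(M_u:u\in K)$ in $\mon$ which is the pullback of a cube $\xq$ on $S$, and in which the $\bar b_y$ are copies of a single tuple $\bar b$. Identify $\xq$ with one of its copies. Choose $\bar a$ satisfying $\varphi(\bar x,\bar b)$ with $\bar a\ind_Aq_S$. Complete the sets $q_u$ and $q_u\cup\bar a$ to a cube $\xr$ on $S\cup\{z\}$ which extends $\xq$ and has $\bar a$ in $r_z$.

Let $W=\bigcup_{y\in Y_1}u_y$. Extend the system on $K\rstr W$ to a cube on $W$ inside $\mon$. Together with the pullback of $\xr$, this gives a system on
\[ \Delta_W\cup\bigl(\Delta_z*(K\rstr W)\bigr). \]
Its missing faces are the sets $\rho\cup\{z\}$ with $\rho$ missing in $K\rstr W$. By Conclusion \ref{c:amalg} it has a realization, which we may take to be the identity on the cube on $W$. The image of $\bar a$ satisfies $\varphi(\bar x,\bar b_y)$ for all $y\in Y_1$, a contradiction.
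\end{proof}

For the converse we must turn a failure of amalgamation of models into a property of a single finite tuple.

\begin{ntn}\label{n:bad}
For the next two claims let $k=k(T)$ be finite, and let $S=\{1,\dots,k+1\}$. Fix a system on $\partial(Sz)=\Delta_S\cup(\Delta_z*\partial S)$ with no realization. Call its restriction to $S$ the cube $\xq^1$. Its restriction to $\Delta_z*\partial S$ has a realization, by base change and $(k+1)$-amalgamation, and so extends to a cube $\xr$ on $Sz$. Let $\xq^0=\xr\rstr S$. Thus $\xq^0$ and $\xq^1$ agree on $\partial S$.

For any cube $\xs$ on $Sz$ extending $\xq^0$, let $\xs^\flat$ be the system on $\partial(Sz)$ which is $\xs$ on $\Delta_z*\partial S$ and $\xq^1$ on $\Delta_S$. So $\xr^\flat$ has no realization. By compactness it has a finite set $H$ of elements such that no injection $H\to\mon$ is elementary on the intersection of $H$ with each model of $\xr^\flat$. Let $H_z$ consist of the members of $H$ whose support contains $z$. By Claim \ref{c:irr}(c), choose a finite real tuple $\bar a$ from $r_z$ with $[H_z]\cap r_z\subseteq[\bar a]$. Put $M=r_\emptyset$, let $\bar b$ enumerate $q^0_S$, and let $p(\bar x,\bar b)=\tp(\bar a/\bar b)$. Note that $\bar a\ind_M\bar b$.
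\end{ntn}

\begin{claim}\label{c:finite}
Let $\xs$ be a cube on $Sz$ extending $\xq^0$. If $s_z$ contains a realization of $p(\bar x,\bar b)$, then $\xs^\flat$ has no realization.
\end{claim}

\begin{proof}
Place $\xr$ and $\xs$ in $\mon$ so that they share $\xq^0$, the given realization of $p$ is $\bar a$, and $r_{Sz}\ind_{\bar a\bar b}s_{Sz}$. For $e\in[H_z]$ let $w(e)$ be its support in $\xr$. If $e\in[\bar a\bar b]$, then $w(e)$ is also its support in $\xs$. Otherwise $e$ lies outside $\xs$, and $w(e)$ contains $z$ and, by the choice of $\bar a$, meets $S$. Let $Q_i$ be the set of $e$ of this second kind with $\max(w(e)\cap S)=i$.

Put $\xs^0=\xs$. Obtain $\xs^i$ from $\xs^{i-1}$ by completing the family
\[ X_u=s^{i-1}_u\cup\{e\in Q_i:w(e)\subseteq u\}, \]
choosing the new irreducibles outside $[H_z]$. The hypothesis of Claim \ref{c:complete} holds. Indeed $Q_i$ is disjoint from $\xs^{i-1}$, and if $e\in Q_i$ and $e'\in[e]$, then $w(e')\subseteq w(e)$ and $e'$ is either in $Q_i$ or already in $\xs^{i-1}$ with support $w(e')$. The completion preserves supports and changes only the models at faces containing both $i$ and $z$. At the end $H$ lies in $(\xs^{k+1})^\flat$ exactly as it lies in $\xr^\flat$, so $(\xs^{k+1})^\flat$ has no realization.

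It remains to show that if $(\xs^{i-1})^\flat$ has a realization, so does $(\xs^i)^\flat$. Extend the former to a cube $\xt$ on $Sz$. Let $S'=S\setminus\{i\}$ and let $v$ be a new vertex. Define a system on $\partial(S'v)$ by
\[ N_u=t_{u\cup\{i,z\}}\quad(u\subseteq S'),\qquad N_{uv}=s^i_{u\cup\{i,z\}}\quad(u\subsetneq S'). \]
This is a system because supports were preserved, and it has a realization because $|S'v|=k+1$. The models of $(\xs^i)^\flat$ at $S$ and at $S'z$ lie in $N_{S'}$, and its other maximal models are among the $N_{uv}$. So we have realized $(\xs^i)^\flat$.
\end{proof}

\begin{claim}\label{c:lower}
Suppose $Y=Y(I_0,I_1)$ is not $k$-Helly, and let $B\supseteq M$. There is a family $(\bar b_y:y\in Y)$ indiscernible over $B$ such that $\bar b_y\equiv_M\bar b$, $\bar b_y\ind_MB$, and $\bigcup_yp(\bar x,\bar b_y)$ is inconsistent.
\end{claim}

\begin{proof}
There is a minimal family of blocks with empty intersection which has more than $k$ members. A nonempty intersection of blocks is a block. So after merging some members we have blocks $C_i$ for $i\in S$, any $k$ of which meet, with empty total intersection. Say $C_i$ is a class of $E_i$, and choose $y_i\in\bigcap_{j\neq i}C_j$.

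Consider the complex with vertices $(i,C)$, for $i\in S$ and $C\in Y/E_i$, whose faces are the sets having at most one vertex for each $i$. It is flag. On the faces of size at most $k$, take the pullback of $\xq^0\rstr\partial S$. Fill a face of size $k+1$ with a copy of $\xq^0$ if its blocks have a common point, and with a copy of $\xq^1$ otherwise. By Claim \ref{c:flag} this system has a realization, which we take to fix $M$ and to be independent from $B$ over $M$.

Let $u_y=\{(i,y/E_i):i\in S\}$, and let $\bar b_y$ be the copy of $\bar b$ at $u_y$. Let $\rho=\{(i,C_i):i\in S\}$, so that each proper subset of $\rho$ lies in some $u_{y_i}$. Apply Claim \ref{c:ramsey}(b) over $B$. This preserves:
\begin{enumerate}
\item[(i)] the type of $\bar b_y$ over $M$, and the fact that its irreducible entries outside $M$ are not algebraic over $B$, which says that $\bar b_y\ind_MB$;
\item[(ii)] the equalities and inequalities between entries, as these are determined by the $E_i$;
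\item[(iii)] the fact that the union of the models on $\partial\rho$ has the type it has in $q^1_S$.
\end{enumerate}
For (iii), note that by homogeneity every tuple with the type of $(y_i:i\in S)$ also determines blocks with empty intersection.

Suppose that $\bigcup_yp(\bar x,\bar b_y)$ is consistent for the new family. Take $Y_0$ containing the $y_i$, and $G$, as in Claim \ref{c:ramsey}(c). Let $K$ consist of the subsets of the $u_y$ for $y\in Y_0$. By (i) and (ii), the $\bar b_y$ give a copy $(M_u:u\in K)$ in $\mon$ of the pullback of $\xq^0$. The group $G$ acts on the nonempty compact space of types over its union which extend $\bigcup_{y\in Y_0}p(\bar x,\bar b_y)$. Let $\bar a'$ realize a fixed point.

We have $[\bar a']\cap M_u\subseteq M$ for all $u$. So Claim \ref{c:complete}(b) applies on $\Delta_z*K$ to $X_u=M_u$ and $X_{uz}=M_u\cup\bar a'$. It gives a system in $\mon$ which is the pullback of a cube $\xs$ extending $\xq^0$, with $p(\bar x,\bar b)$ realized in $s_z$. Restrict this system to $\Delta_z*\partial\rho$ and, using (iii), glue in $\xq^1$. We have realized $\xs^\flat$, contradicting Claim \ref{c:finite}.
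\end{proof}

Putting the two directions together gives the main result.

\begin{theorem}\label{t:main}
Let $T$ be a simple theory of finite rank with trivial forking, and let $\xc$ be a countable context. If $T$ is stable, it is $\xc$-superstable. If $T$ is unstable, it is $\xc$-unsuperstable if and only if $\xc$ has property $\odot_{k(T)}$.
\end{theorem}

\begin{proof}
Let $k=k(T)$, and suppose $I_n,B_n,p$ witness $\xc$-unsuperstability. By supersimplicity, $p$ does not fork over $B_n$ for large $n$. By Claim \ref{c:upper}, $T$ is unstable, and for large $n$ the set $Y(I_n,I_{n+1})$ is twisted or not $k$-Helly. By Observation \ref{o:mono}, $\xc$ has $\odot_k$.

Conversely, let $T$ be unstable and let $\xc$ have $\odot_k$. Being simple, $T$ has the independence property, so Fact \ref{f:ms}(b) applies if $\xc$ has $\odot$. Suppose it does not. Then $k$ is finite. By Observation \ref{o:mono} we can choose increasing nonempty finite sets $I_n$ with union $I$ such that no $Y(I_n,I_{n+1})$ is $k$-Helly.

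Use Notation \ref{n:bad}. Start with $B_0=M$ and $p_0=\tp(\bar a/M)$. Suppose $p_n$ is a nonforking extension of $p_0$ to $B_n$. Apply Claim \ref{c:lower} to $Y(I_n,I_{n+1})$ and $B_n$, and let $\bar t$ list $I_{n+1}$. By the independence theorem, $p_n\cup p(\bar x,\bar b_{\bar t})$ extends to a type $p_{n+1}$ over $B_{n+1}=B_n\cup\bar b_{\bar t}$ which does not fork over $M$. By compactness, some formula of $p(\bar x,\bar b_{\bar t})$ $(I_n,I_{n+1})$-shears over $B_n$. Since $\bar b_{\bar t}$ enumerates a model, we may take its parameters to be real. So $\bigcup_np_n$, restricted to real parameters, witnesses $\xc$-unsuperstability.
\end{proof}

\section{Separating the theories $T_{n,k}$}

It remains to show that the properties $\odot_k$ are distinct. The contexts already constructed by Malliaris and Shelah do this.

\begin{fact}[{\cite[\S5]{MS2}}]\label{f:cnk}
Let $n>k\geq2$. Let $\mk_{n,k}$ be the class of linearly ordered $(k+1)$-uniform hypergraphs without cliques of size $n+1$, partitioned by predicates $P_q$ for $q\in\mathbb Q$. Let $I$ be $(\mathbb Q,<)$ with $P_q=\{q\}$ and no edges. Then $\xc_{n,k}=(I,\mk_{n,k})$ is a context, and $T_{n,k}$ is $\xc_{n,k}$-unsuperstable.
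\end{fact}

\begin{claim}\label{c:cnk}
The context $\xc_{n,k}$ does not have $\odot_{k+1}$.
\end{claim}

\begin{proof}
Let $Y=Y(\emptyset,I_1)$. It consists of the increasing tuples $y=(y_1,\dots,y_m)$ which have prescribed distinct colours and span no edge. Suppose $y,y'\in Y$ and $y_i\neq y'_i$. Then $y_i$ does not occur in $y'$. We can \emph{duplicate} $y_i$: choose a point just above it, with the same quantifier-free type over the other points of $y\cup y'$, and in no edge with $y_i$ on these points. This creates no forbidden clique. Replacing $y_i$ by the new point gives $y''$ such that $(y'',y')$ has the type of $(y,y')$.

Let $E$ be an invariant equivalence relation. Let $U$ be the set of coordinates in which some $E$-related tuples differ. For $i\in U$, duplication gives an $E$-related pair $y,y''$ differing only at $i$ and with no edge on $y\cup y''$. By invariance all such pairs are $E$-related.

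Now let $y,y'$ agree outside $U$. Choose $y^*$ agreeing with them outside $U$, where for $i\in U$ the point $y^*_i$ is new, lies just above $\max(y_i,y_i')$, and is in no edge on $y\cup y'\cup y^*$. Changing coordinates one at a time from the top down shows that both $y$ and $y'$ are $E$-related to $y^*$. So $E$ is the relation of agreeing outside $U$.

Thus a block is given by fixing some coordinates. If any $k+1$ members of a finite family of blocks meet, the coordinates they fix form an increasing partial tuple with no edge, and this extends to a member of $Y$. So $Y$ is $(k+1)$-Helly.

Finally, suppose an invariant $F$ defines a partial injection from $Y/E_1$ to $Y/E_2$, and $F(y,y')$ holds. If $y_i\neq y_i'$ for a coordinate $i$ fixed by $E_1$, then duplicating $y_i$ contradicts injectivity. So $y\mathrel{E_1}y'$, and $F(y',y')$ holds. Hence $Y$ is not twisted.
\end{proof}

\begin{claim}\label{c:values}
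We have $k(\trg)=\infty$. For $n>k\geq2$ we have $k(T_{n,k})=k$, and $\xc_{n,k}$ has $\odot_k$.
\end{claim}

\begin{proof}
Given a system on $\partial S$, take the union of its graphs or hypergraphs, with no new edges. By quantifier elimination, it suffices for realizability that this union embeds in the monster model. For $\trg$ it always does.

For $T_{n,k}$, let $|S|\leq k+1$. A clique of size $n+1$ in the union lies in no model of the system. So for each $i\in S$ it has a point whose support contains $i$. These points lie in a single edge of the clique, which is impossible because every edge lies in one of the models. Hence $k(T_{n,k})\geq k$. By Fact \ref{f:cnk} and Theorem \ref{t:main}, $\xc_{n,k}$ has $\odot_{k(T_{n,k})}$. By Claim \ref{c:cnk}, $k(T_{n,k})=k$.
\end{proof}

\begin{theorem}\label{t:sep}
Let $T_1,T_2$ be simple unstable theories of finite rank with trivial forking. There is a countable context $\xc$ such that $T_1$ is $\xc$-superstable and $T_2$ is $\xc$-unsuperstable if and only if $k(T_1)>k(T_2)$.

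In particular, for $n>k\geq2$, the theory $T_{n,k}$ is $\xc$-unsuperstable exactly when $\xc$ has $\odot_k$. For $n'>k'\geq2$, some context makes $T_{n,k}$ superstable and $T_{n',k'}$ unsuperstable exactly when $k>k'$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{t:main} with Claims \ref{c:cnk} and \ref{c:values}. When $k(T_1)>k(T_2)=\ell$, use the context $\xc_{\ell+1,\ell}$.
\end{proof}

The next conclusion solves the first problem of \cite[\S6]{MS2} for our class of theories.

\begin{concl}
For a trivial theory $T$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has the same shearing as $\trg$.
\item[(b)] $T$ is unstable and has $m$-amalgamation for every $m$.
\item[(c)] $T$ is unstable and is $\xc_{k+1,k}$-superstable for every $k\geq2$.
\end{enumerate}
They hold whenever $T$ is unstable, has $\SU$-rank one, and eliminates quantifiers in a possibly infinite language of unary and binary relations.
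\end{concl}

\begin{proof}
The equivalence follows from Theorem \ref{t:main}, Claims \ref{c:cnk} and \ref{c:values}, and the existence of a context with $\odot$.

For the last assertion, return to the proof of Claim \ref{c:upper}. In rank one, each real entry of $\bar b$ has support of size at most one. By quantifier elimination, $\varphi(\bar x,\bar b)$ follows from the types of $\bar a$ over the $q_u$ with $|u|\leq1$. So in the last paragraph of that proof we may replace $K$ by its subcomplex of faces of size at most one, and the Helly hypothesis is not needed. Thus $T$ is $\xc$-superstable whenever $\xc$ lacks $\odot$, which gives (c).
\end{proof}

The last assertion covers the theories $T_{\mathfrak m}$ of \cite{MS4}, as was anticipated in \cite[\S6]{MS2}. We now show that the hypothesis of triviality is needed.

\begin{expl}\label{e:vector}
There is a context without $\odot_2$ in which the theory of an infinite-dimensional symplectic space over $\mathbb F_2$ is unsuperstable. This theory is simple of rank one, whereas every trivial theory is superstable in that context.
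\end{expl}

\begin{proof}
A \emph{natural order} on an $\mathbb F_2$-vector space is one which, on each finite subspace, is antilexicographic for some ordered basis. Finite naturally ordered spaces form a Fra\"\i ss\'e class with the Ramsey property; see \cite[\S6]{KPT}. Let $\mk$ consist of the ordered sums over $i<\omega$ of sets $V_i\setminus\{0\}$, with $V_i$ naturally ordered. The language has a predicate for each summand, and a partial function for addition of distinct elements of a summand. By the product Ramsey theorem, $\mk$ is Ramsey. Let $I=\{t_i:i<\omega\}$ have one element in each summand.

An increasing pair in one summand has one of three types. For an ordered basis $e_1<e_2<e_3$, each is the type of all the increasing pairs from one of the triples
\[ (e_1,\ e_2,\ e_3),\qquad(e_1,\ e_1+e_2,\ e_1+e_2+e_3),\qquad(e_3,\ e_3+e_1,\ e_3+e_2). \]
So every pair $(v,w)$ in a summand of $J$ has a \emph{midpoint} $u$, meaning that $(v,u)$ and $(u,w)$ have the type of $(v,w)$. In particular, the type of an element over a finite subset of $I$ not containing it has infinitely many realizations. Thus $(I,\mk)$ is a context.

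Each $Y=Y(\emptyset,I_1)$ is a product of summands of $J$. Suppose an invariant $F$ defines a partial injection from $Y/E_1$ to $Y/E_2$, and $F(y,y')$ holds. Let $y''$ be a coordinatewise midpoint. Then $F(y,y'')$ and $F(y'',y')$ hold, so $y'\mathrel{E_2}y''$ and $F(y'',y'')$ holds. So $Y$ is not twisted.

Let $E$ be an invariant equivalence relation and $y\mathrel Ey'$. Replacing $y_i$ by a midpoint of $(y_i,y'_i)$ keeps $y$ in its class. By invariance, so does replacing $y_i$ by $y'_i$. Hence $E$ is a product of invariant equivalence relations on the summands. On one summand, each of the first two pair types generates the full relation. To see this for $v\neq w$, add a least basis vector $e$ to their span, and embed the span either identically or by $x\mapsto x+\lambda(x)e$, where $\lambda$ is linear and $\lambda(v)=\lambda(w)=1$. Then $(e,v)$ and $(e,w)$ both have the first type, or both have the second. So any two blocks of a summand are nested or disjoint, and $Y$ is $2$-Helly.

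Finally, embed the direct sum of the spaces $V_i$ of $J$ as a totally isotropic subspace for the symplectic form $\beta$. Let $I_n=B_n=\{t_0,\dots,t_n\}$ and $p=\{\beta(x,t_i)=1:i<\omega\}$, which is consistent. The last coordinates of the members of $Y(I_n,I_{n+1})$ form a family indiscernible over $B_n$, by quantifier elimination. Since $\beta(x,v)=\beta(x,w)=\beta(x,v+w)=1$ is inconsistent, the formula $\beta(x,t_{n+1})=1$ $(I_n,I_{n+1})$-shears over $B_n$.
\end{proof}

\begin{concl}
Every theory with quantifier elimination in a finite relational language has the same shearing as exactly one of
\[ T_{=},\quad\trg,\quad\dots,\quad T_{4,3},\quad T_{3,2},\quad T_{2,1}, \]
where $T_=$ is the theory of an infinite set and $T_{2,1}$ is that of the generic triangle-free graph. Along this list, the class of contexts making the theory unsuperstable strictly increases.
\end{concl}

\begin{proof}
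If such a theory is simple, it is one-based of finite rank by Baldwin, Freitag and Mutchnik \cite{BFM}. It is then trivial, by results of Macpherson and of de Piro and Kim; see \cite[\S2.3]{Ko}. So Theorem \ref{t:main} and Claim \ref{c:values} apply. If it is not simple, then like $T_{2,1}$ it is unsuperstable in every context, by Fact \ref{f:ms}(a). Strictness follows from Fact \ref{f:ms}(b), Theorem \ref{t:sep} and Example \ref{e:vector}.
\end{proof}

\section{Some remaining questions}

\begin{qst}
Does Theorem \ref{t:main} hold for supersimple theories with trivial forking and infinite rank? We used finite rank to obtain one-basedness and Claim \ref{c:irr}.
\end{qst}

\begin{problem}
Characterize the theories with nontrivial forking which have the same shearing as $\trg$. In view of Example \ref{e:vector}, a first case is that of one-based theories of finite rank, where the interpretable groups should play a role.
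\end{problem}

\begin{problem}
The contexts in which every trivial theory is superstable are exactly those without $\odot_2$. Find a similar description of the contexts in which every supersimple theory is superstable.
\end{problem}

\end{document}
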